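\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The distortion of random max filter banks]{Erasure-robust max filtering, with sharp distortion bounds for random templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Max filter banks extend real phase retrieval from the group $\{\pm I\}$ to an arbitrary finite group $G\leq O(n)$. The best general bound on their distortion with Gaussian templates has been $\abs{G}^{5/2+\epsilon}$. We show that the true worst-case order is $\abs{G}\sqrt{\log\abs{G}}$, attained by cyclic shifts. For groups of permutations of the coordinates, where the earlier bound can be superexponential in $n$, the worst-case order is $n^{5/2}$, attained by the alternating group. For every finite group we determine the distortion up to a factor $O(\log\abs{G})$: it is the reciprocal of the inradius of the thinnest Voronoi cone of an orbit. The two worst-case bounds hold with $O(n\log\abs{G})$ and $O(n\log n)$ templates respectively, and with $O(n)$ templates at an arbitrarily small cost in the exponent. They follow from a group-invariant form of the strong restricted isometry property, and so they survive the erasure of any half of the measurements.
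\end{abstract}

\maketitle

\section{Introduction}

The strong restricted isometry property (SRIP) of Voroninski and Xu \cite{VX} asks that a matrix stay well conditioned on the signals of interest whichever half of its rows is erased. It was designed for measurements which have lost a sign. Our purpose here is to carry the property over to measurements which have lost an element of an arbitrary finite group, and to find the distortion of random max filter banks.

Let $G\leq O(n)$ be a finite group. We regard two signals as the same if they lie in one orbit, and compare orbits by
\[
d_G(x,y):=\min_{g\in G}\|x-gy\|_2 .
\]
Given \emph{templates} $a_1,\ldots,a_m\in\R^n$, the rows of a matrix $A$, the \emph{max filter bank} of Cahill, Iverson, Mixon and Packer \cite{CIMP} is the $G$-invariant map
\[
\Phi_A(x):=\frac1{\sqrt m}\bigl(h_x(a_j)\bigr)_{j=1}^m,\qquad h_x(a):=\max_{g\in G}\ip{a,gx}.
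\]
For $G=\{\pm I\}$ these are the phaseless measurements $\abs{\ip{a_j,x}}$. Other groups give features of signals up to translation, of unlabeled point clouds and of unlabeled weighted graphs. Let $\alpha$ and $\beta$ be the best constants in
\begin{equation}\label{eq:bilip}
\alpha\, d_G(x,y)\leq\|\Phi_A(x)-\Phi_A(y)\|_2\leq\beta\, d_G(x,y),\qquad x,y\in\R^n .
\end{equation}
The \emph{distortion} is $\kappa(A):=\beta/\alpha$, with $\kappa(A)=\infty$ if $\alpha=0$. It is finite for $2n$ generic templates \cite{CIMP,BT}. The problem is to say how large it is.

For random templates, the first estimate was given in \cite{CIMP}, and was cubic in $\abs G$ up to logarithms and powers of $n$. Mixon and Qaddura \cite{MQ} improved it, for sufficiently many Gaussian templates, to $O(\chi^{3/2+\epsilon}\abs G^{1+\epsilon})$, where $1\leq \chi\leq\abs G$ is their Voronoi characteristic. This gives $O(\abs G^{5/2+\epsilon})$ for all groups. These bounds are not believed to be tight (see \cite{CIMW,T}), and they are superexponential in the number of points of a point cloud or vertices of a graph.

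Sharp results have been confined to special groups. For phase retrieval see \cite{XXX}. For reflection groups, where $\Phi_A$ is linear on a fundamental chamber, Mixon and Packer \cite{MP} found the least distortion over all templates. Recently Tsoukanis \cite{T} showed that the distortion of Gaussian templates, in the limit $m\to\infty$, has order $\sqrt n$ for the group of sign changes, $n^{3/2}$ for the symmetric group and $\abs G$ for dihedral groups. These results do not pass to subgroups. In fact we shall see that the alternating group is worse than the symmetric group by a factor of order $n$.

In this paper we treat all finite groups. We find the exact worst-case order in terms of $\abs G$, the exact worst-case order for permutation groups, and a geometric parameter which gives the answer for each group up to a factor $O(\log\abs G)$. We also show that the number of templates we use has the right order in the worst case.

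The argument of \cite{VX} has two parts. First, the worst erasure leaves the smallest half of the measurements, and these order statistics are bounded below by means of a small ball estimate, concentration of measure and a covering. Second, by the pigeonhole principle, half of the measurements share the same unknown sign. The estimates in \cite{CIMP,MQ} also rest on a pigeonhole step, and for a large group that step discards nearly all the measurements. We also bound order statistics, but directly for the nonlinear differences $h_x(a_j)-h_y(a_j)$. The small ball estimate which makes this possible comes from counting the vertices of a random planar projection of an orbit.

Section 2 contains the definitions and the main theorems, and Section 3 lists the standard facts we use. In Section 4 we prove the small ball estimate and make it uniform over all pairs of signals. The main theorems are proved in Section 5, and Section 6 describes what remains open.

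\section{Main results}

Throughout, $n\geq2$ and $\abs G\geq2$. The letters $c,C,C_1$ denote positive absolute constants, and $c,C$ may change from line to line. We write $[m]:=\{1,\ldots,m\}$, and call $A$ \emph{Gaussian} if its entries are independent $\mathcal N(0,1)$ variables. For $I\subseteq[m]$, the vector $\Phi_{A,I}(x)$ consists of the entries of $\Phi_A(x)$ indexed by $I$.

\begin{defi}
The matrix $A\in\R^{m\times n}$ has the $G$-SRIP with levels $\theta_-,\theta_+>0$ if
\[
\theta_-\,d_G(x,y)\leq\|\Phi_{A,I}(x)-\Phi_{A,I}(y)\|_2\leq\theta_+\,d_G(x,y)
\]
for all $x,y\in\R^n$ and all $I\subseteq[m]$ with $\abs I\geq m/2$.
\end{defi}

In that case $\kappa(A)\leq\theta_+/\theta_-$. Our levels depend on two parameters of the group. The first is the \emph{width}
\[
w:=\max_{\|v\|_2=1}\Bigl(\E\max_{g\in G}\ip{a,gv}^2\Bigr)^{1/2},\qquad a\sim\mathcal N(0,I_n).
\]
For the second, let
\[
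V_x:=\{a\in\R^n:\ip{a,x}\geq\ip{a,gx}\text{ for all }g\in G\}
\]
be the Voronoi cone of $x$ in its orbit. If $Gx\neq\{x\}$, let $\rho_x\in(0,1]$ be the largest radius of a ball contained in $V_x$ whose center has norm at most $1$. The \emph{inradius} of $G$ is $\rho:=\inf_x\rho_x$.

We call $G$ a \emph{signed permutation group} if its elements are signed permutation matrices. Set
\[
\Lambda:=\begin{cases}\min\{\abs G,n\}&\text{if $G$ is a signed permutation group,}\\ \abs G&\text{otherwise.}\end{cases}
\]

\begin{theo}\label{th:upper}
Let $G\leq O(n)$ be finite and let $A\in\R^{m\times n}$ be Gaussian with $m\geq Cn$. With probability at least $1-e^{-cm}$, the matrix $A$ has the $G$-SRIP with levels
\[
\theta_-=c\,\Lambda^{-Cn/m}\max\Bigl\{\frac1{\abs G},\frac{\rho}{w}\Bigr\},\qquad\theta_+=4w .
\]
\end{theo}

The second theorem gives the corresponding lower bounds on the distortion.

\begin{theo}\label{th:lower}
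Let $G\leq O(n)$ be finite. Every $A\in\R^{m\times n}$ has $\kappa(A)\geq1/(\rho\sqrt n)$. If $A$ is Gaussian, then the following hold.
\begin{enumerate}
\item[(i)] With probability at least $1-10/m$, we have $\kappa(A)\geq1/(4\rho)$.
\item[(ii)] If $G$ is the group of cyclic shifts of $n\geq3$ coordinates, then $\kappa(A)\geq c\,n\sqrt{\log n}$ with probability at least $1-C/m$.
\item[(iii)] If $G$ is the group of even permutations of $n\geq3$ coordinates, then $\kappa(A)\geq c\,n^{5/2}$ with probability at least $1-C/m$.
\item[(iv)] Let $n\geq4$ be even and let $G$ be the group of $q$th roots of unity, acting on $\mathbb C^{n/2}=\R^n$ by scalar multiplication. If $q\geq(100m)^2$, then with probability at least $4/5$,
\[
\kappa(A)\geq\frac1{2\pi}\,q^{1+\frac{n-2}{4m}} .
\]
\end{enumerate}
\end{theo}

We check in Section 3 that $w^2\leq\min\{n,6\log\abs G\}$, and that $\rho\geq(2n^3)^{-1/2}$ for signed permutation groups. The two theorems therefore combine as follows.

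\begin{cor}\label{co:main}
Let $A$ be Gaussian with $m\geq Cn\log\Lambda$. With probability at least $1-C/m$:
\begin{enumerate}
\item[(a)] $\displaystyle\frac1{4\rho}\leq\kappa(A)\leq\frac{Cw^2}{\rho}\leq\frac{C\min\{n,6\log\abs G\}}{\rho}$;
\item[(b)] $\kappa(A)\leq C\abs G\sqrt{\log\abs G}$, and this order is attained by cyclic shifts;
\item[(c)] $\kappa(A)\leq Cn^{5/2}$ if $G$ is a signed permutation group, and this order is attained by the alternating group.
\end{enumerate}
\end{cor}

\begin{remark}
For $0<\epsilon<1$, Theorem \ref{th:upper} with $m\geq Cn/\epsilon$ gives distortion at most $C\abs G^{1+\epsilon}\sqrt{\log\abs G}$ in general, and at most $Cn^{5/2+\epsilon}$ for signed permutation groups. At least $n$ templates are needed even for injectivity. The factor $\Lambda^{-Cn/m}$ cannot be omitted. For the group in Theorem \ref{th:lower}(iv) we have $w\leq\sqrt2$, so when $q$ is large in terms of $n$, the number of Gaussian templates needed to reach distortion $O(q)$ has order exactly $n\log q$.
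\end{remark}

\begin{remark}
Both ends of Corollary \ref{co:main}(a) occur. The symmetric group has $\rho\asymp n^{-3/2}$ and lies at the lower end by \cite{T}, while the alternating group lies at the upper end. For weighted graphs on $\ell$ vertices up to relabeling, where $n=\binom\ell2$ and $\abs G=\ell!$, we obtain distortion $O(\ell^4\log\ell)$ from $O(\ell^2\log\ell)$ templates. For every finite group, Gaussian templates come within a factor $Cn^{3/2}$ of the best possible ones.
\end{remark}

\section{Preliminaries}

{\bf Gaussian concentration.} We write $\gamma_k$ for the standard Gaussian measure on a $k$-dimensional Euclidean space. If $f$ is $1$-Lipschitz, then under $\gamma_k$ it has variance at most $1$, and
\begin{equation}\label{eq:conc}
\PP(f\geq\E f+t)\leq e^{-t^2/2},\qquad t\geq0 ;
\end{equation}
see \cite{L}. The expected maximum of $n\geq2$ independent standard normal variables is at least $c\sqrt{\log n}$. The unit sphere of $\R^n$ has a $t$-net with at most $(1+2/t)^n$ points.

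\medskip
{\bf Log-concavity.} Marginals of log-concave functions are log-concave \cite{P}. A nonnegative random variable $X$ with a log-concave density satisfies \cite{BMP}
\begin{equation}\label{eq:mom}
\E X^k\leq k!\,(\E X)^k,\qquad k=1,2,\ldots
\end{equation}

\medskip
{\bf Sign patterns.} A family of $K\geq k$ affine functions on $\R^k$ takes at most
\begin{equation}\label{eq:signs}
\sum_{i=0}^k2^i\binom Ki\leq\Bigl(\frac{2eK}{k}\Bigr)^k
\end{equation}
sign patterns in $\{-,0,+\}^K$. This is the bound on the number of faces of a hyperplane arrangement \cite{E}.

\medskip
{\bf The width and the inradius.} Clearly $1\leq w^2\leq n$. Since $\E e^{\ip{a,v}^2/4}=\sqrt2$ for a unit vector $v$, Jensen's inequality gives $w^2\leq4\log(\sqrt2\abs G)\leq6\log\abs G$.

Suppose that $G$ is a signed permutation group. A \emph{chamber} is an image of $\{a:0\leq a_1\leq\cdots\leq a_n\}$ under a signed permutation. By the rearrangement inequality, $V_x$ contains every chamber which contains $x$. The chamber just displayed contains the ball of radius $1/\sqrt2$ about $(1,2,\ldots,n)$, a vector of norm at most $n^{3/2}$. Hence
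\begin{equation}\label{eq:rho}
\rho\geq(2n^3)^{-1/2}.
\end{equation}

\section{A strong small ball inequality for max filters}

Let $a,b\sim\mathcal N(0,I_n)$ be independent. The \emph{shadow} of $x$ is the random polygon
\[
P_x:=\operatorname{conv}\{(\ip{a,gx},\ip{b,gx}):g\in G\}\subset\R^2 .
\]
Let $S(x)$ be its expected number of vertices, a point having one vertex and a segment two. Put $s:=\sup_xS(x)$. We use the ellipse
\[
a(t):=a\cos t+b\sin t,\qquad 0\leq t<2\pi .
\]
For each $t$, the pair $(a(t),a'(t))$ has the same law as $(a,b)$. Moreover $t\mapsto h_x(a(t))$ is the support function of $P_x$.

The first lemma is proved by counting level crossings, as in Rice's formula \cite{AW}. Anti-concentration for differences of Gaussian maxima has also been studied in \cite{BFZ}, with bounds in terms of correlations. Here we need a bound which scales linearly with $d_G(x,y)$, however close the orbits are.

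\begin{lem}\label{le:small}
If $d_G(x,y)>0$, then for every $\epsilon>0$,
\[
\PP\bigl(\abs{h_x(a)-h_y(a)}\leq\epsilon\,d_G(x,y)\bigr)\leq2s\epsilon .
\]
\end{lem}

\begin{proof}
By scaling we may take $d_G(x,y)=1$. Put $u:=h_x-h_y$, $f(t):=u(a(t))$ and
\[
J:=\int_0^{2\pi}\abs{f'(t)}\,\mathbf 1_{\{\abs{f(t)}\leq\epsilon\}}\,dt .
\]
Outside finitely many hyperplanes, $u$ is differentiable with gradient of the form $gx-g'y$, and this vector has norm at least $1$. Integrating first over $b$, we get
\[
\E J=2\pi\,\E\bigl[\abs{\ip{\nabla u(a),b}}\,\mathbf 1_{\{\abs{u(a)}\leq\epsilon\}}\bigr]\geq2\pi\sqrt{2/\pi}\;\PP(\abs{u(a)}\leq\epsilon).
\]
If $P_x$ and $P_y$ have $k$ vertices in total, then the circle splits into at most $k$ arcs, on each of which $f$ has the form $r\cos(t-t_0)$. Such a function is monotone on each of two half circles, so each arc contributes at most $4\epsilon$ to $J$. Thus $\E J\leq4\epsilon(S(x)+S(y))\leq8s\epsilon$. Since $2\pi\sqrt{2/\pi}>4$, the lemma follows.
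\end{proof}

We next bound $s$. The principle that polytopes with wide normal cones have small shadows is known from the analysis of the simplex method; see Dadush and H\"ahnle \cite{DH}. For an orbit the estimate takes a simple form. Let $W_x$ be the union of the boundaries of the cones $V_z$, $z\in Gx$.

\begin{lem}\label{le:shadow}
We have
\[
s\leq\min\bigl\{\abs G,\ \sqrt{2\pi}\,w/\rho\bigr\}.
\]
Moreover, $\PP(\operatorname{dist}(a,W_x)\leq\tau)\leq s\tau$ for all $x\in\R^n$ and $\tau>0$.
\end{lem}

\begin{proof}
The bound $s\leq\abs G$ is clear. If $Gx=\{x\}$, then $S(x)=1\leq w/\rho$ and $W_x$ is empty. So assume $Gx\neq\{x\}$. The cones $V_z$, $z\in Gx$, are the full-dimensional cones of the normal fan of $\operatorname{conv}(Gx)$. They tile $\R^n$, and each facet is shared by exactly two of them.

Almost surely the ellipse $a(t)$ misses all faces of codimension at least two, and the number of vertices of $P_x$ equals the number of times it crosses a facet. Let $F$ be a facet with unit normal $\nu$. The ellipse meets $\nu^\perp$ at two points, which are positive multiples of $\pm(\ip{b,\nu}a-\ip{a,\nu}b)$. The law of this vector is invariant under the orthogonal group of $\nu^\perp$. Hence $F$ is crossed $2\gamma_{n-1}(F)$ times on average, and
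\begin{equation}\label{eq:crofton}
S(x)=\sum_{z\in Gx}\ \sum_{F\text{ a facet of }V_z}\gamma_{n-1}(F).
\end{equation}

Choose $e$ with $\|e\|_2\leq1$ such that $V_x$ contains the ball of radius $\rho_x$ about $e$. For each $z\in Gx$ fix $g_z\in G$ with $g_zx=z$. Then $\ip{g_ze,\nu_F}\geq\rho_x$ for the inner unit normal $\nu_F$ of every facet $F$ of $V_z$. By the divergence theorem,
\[
\int_{V_z}\ip{g_ze,a}\,d\gamma_n(a)=\frac1{\sqrt{2\pi}}\sum_F\ip{g_ze,\nu_F}\,\gamma_{n-1}(F)\geq\frac{\rho_x}{\sqrt{2\pi}}\sum_F\gamma_{n-1}(F).
\]
The sum of the left sides over $z$ is at most $\E h_e(a)\leq w$. With \eqref{eq:crofton} this gives $S(x)\leq\sqrt{2\pi}\,w/\rho_x$.

Finally, a point of $V_z$ within distance $\tau$ of its boundary lies in $F+[0,\tau]\nu_F$ for some facet $F$. This set has Gaussian measure at most $\tau\gamma_{n-1}(F)$. Summing and using \eqref{eq:crofton} proves the last claim.
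\end{proof}

We now need to treat all pairs $(x,y)$ at once. A net of the unit sphere does not suffice, because $d_G(x,y)$ may be arbitrarily small compared with $\|x\|_2$. For signed permutation groups we use the following substitute. Let
\[
\psi_T(\xi):=\frac{T\xi}{\max\{T,\|\xi\|_2\}}
\]
be the radial retraction onto the ball of radius $T$.

\begin{lem}\label{le:classes}
Let $T\geq1$ and $0<\eta\leq1$. There is a partition of $\R^n$ into at most $(nT/\eta)^{Cn}$ classes such that, for $x,x'$ in the same class and every signed permutation $g$,
\begin{equation}\label{eq:close}
\|\psi_T(x-gx)-\psi_T(x'-gx')\|_2\leq\eta .
\end{equation}
\end{lem}

\begin{proof}
Let $\abs x_{(1)}\leq\cdots\leq\abs x_{(n)}$ be the sorted absolute values of the coordinates of $x$, and let $\abs x_{(0)}:=0$. Put $b_0:=T$ and $b_i:=\abs x_{(i)}-\abs x_{(i-1)}$ for $i\in[n]$. With $\delta:=\eta/(4Tn^{5/2})$, we record three pieces of data, breaking ties by a fixed rule:
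\begin{itemize}
\item a chamber containing $x$;
\item an ordering of the indices $0,\ldots,n$ which makes the $b_i$ nondecreasing;
\item for each of the $n$ ratios of a term to the next one in this ordering (with $0/0:=0$), which of $\lceil1/\delta\rceil$ equal subintervals of $[0,1]$ contains it.
\end{itemize}
A class consists of the points with the same data. There are at most $2^nn!\,(n+1)!\,\lceil1/\delta\rceil^n\leq(nT/\eta)^{Cn}$ classes.

Fix a class and $g$. Each coordinate of $x-gx$ is, up to sign, a combination of $b_1,\ldots,b_n$ with coefficients in $\{0,1,2\}$. The sign and the coefficients depend only on $g$ and the chamber. Hence there are a set $K\subseteq[n]$ and vectors $c_i$ with $\|c_i\|_2\leq2\sqrt n$, the same throughout the class, such that
\[
x-gx=\sum_{i\in K}b_ic_i,\qquad\|x-gx\|_2\geq b_i\quad(i\in K).
\]
Let $k$ be the last element of $K\cup\{0\}$ in the recorded ordering, so that $b_k\geq T$. Then
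\[
\psi_T(x-gx)=\frac{T\xi}{D},\qquad\xi:=\sum_{i\in K}\frac{b_i}{b_k}c_i,\qquad D:=\max\Bigl\{\frac{b_0}{b_k},\|\xi\|_2\Bigr\}\geq1 .
\]
Each ratio $b_i/b_k$ here is a product of at most $n$ recorded ratios, so it varies by at most $n\delta$ within the class. If $\xi',D'$ correspond to $x'$, then $\|\xi-\xi'\|_2$ and $\abs{D-D'}$ are both at most $2n^{5/2}\delta$. Since $D\geq1$ and $\|\xi'\|_2\leq D'$, we get $\|\xi/D-\xi'/D'\|_2\leq4n^{5/2}\delta=\eta/T$.
\end{proof}

For $0<p\leq1/2$ and $d_G(x,y)>0$, consider the set of templates which separate $x$ and $y$ poorly:
\[
B_{x,y}:=\Bigl\{a\in\R^n:\abs{h_x(a)-h_y(a)}<\frac p{8s}\,d_G(x,y)\Bigr\}.
\]
By Lemma \ref{le:small}, $\gamma_n(B_{x,y})\leq p/4$.

\begin{lem}\label{le:cover}
Let $G$ be a signed permutation group. There is a family of at most $(n/p)^{Cn}$ sets, each of Gaussian measure at most $p$, such that every $B_{x,y}$ is contained in one of them.
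\end{lem}

\begin{proof}
The set $B_{x,y}$ is unchanged if we rescale the pair or move $y$ in its orbit. So it suffices to consider pairs with $y=x+v$ and $\|v\|_2=d_G(x,y)=1$. Put
\[
\epsilon:=\frac p{8s},\qquad R:=2\sqrt{n/p},\qquad\tau:=\frac p{4s},\qquad T:=\frac{6R}\tau,\qquad\eta:=\frac\epsilon{3R}.
\]
Lemma \ref{le:shadow} and \eqref{eq:rho} give $s\leq4n^2$, so $T$ and $1/\eta$ are at most $(n/p)^C$. By Lemma \ref{le:classes} and a net of the sphere, the pairs fall into at most $(n/p)^{Cn}$ classes, in each of which any two pairs $(x,x+v)$ and $(x',x'+v')$ satisfy \eqref{eq:close} and $\|v-v'\|_2\leq\eta$. Choose one pair $(x,x+v)$ from each nonempty class, put $u:=h_x-h_{x+v}$, and define
\[
B:=\{\abs u\leq2\epsilon\}\cup\{\|a\|_2>R\}\cup\{\operatorname{dist}(a,W_x)\leq\tau\}.
\]
By Lemma \ref{le:small}, Markov's inequality and Lemma \ref{le:shadow}, we have $\gamma_n(B)\leq p/2+p/4+p/4$.

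Let $(x',x'+v')$ be in the same class, put $u':=h_{x'}-h_{x'+v'}$, and let $a\notin B$. We must show that $\abs{u'(a)}\geq\epsilon$. As $u$, $u'$ and $B$ are $G$-invariant, we may assume $a\in V_x$. The ball of radius $\tau$ about $a$ then lies in $V_x$, so
\[
\ip{a,x-gx}\geq\tau\|x-gx\|_2\qquad(g\in G).
\]
Let $H:=\{g\in G:\|x-gx\|_2\leq T/2\}$. If $g\notin H$, then $\ip{a,\psi_T(x-gx)}\geq\tau T/2=3R$, and \eqref{eq:close} gives $\ip{a,\psi_T(x'-gx')}\geq2R$. So both $\ip{a,x-gx}$ and $\ip{a,x'-gx'}$ are at least $2R$. Since $v$ and $v'$ are unit vectors, such a $g$ does no better than the identity in any of the four maxima defining $u(a)$ and $u'(a)$. Therefore
\[
u(a)=\max_{g\in H}\ip{a,gx-x}-\max_{g\in H}\ip{a,gx-x+gv},
\]
and the same formula, with the same $H$, holds for $u',x',v'$.

For $g\in H$, both vectors in \eqref{eq:close} have norm less than $T$, so the retraction has not changed them. Thus $\|(x-gx)-(x'-gx')\|_2\leq\eta$. It follows that $\abs{u(a)-u'(a)}\leq3R\eta=\epsilon$, and so $\abs{u'(a)}>\epsilon$.
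\end{proof}

We can now state the strong small ball inequality. It bounds the $\lceil m/4\rceil$th smallest of the numbers $\abs{h_x(a_j)-h_y(a_j)}$ from below, for all $x,y$ simultaneously.

\begin{lem}\label{le:strong}
Let $G\leq O(n)$ be finite, let $A$ be Gaussian with $m\geq n$, and let $0<p\leq1/2$. Let $\mathcal E$ be the event that some $B_{x,y}$ contains at least $m/4$ of the templates. Then, for an absolute constant $C_1\geq1$,
\[
\PP(\mathcal E)\leq(\Lambda/p)^{C_1n}(C_1p)^{m/4}.
\]
\end{lem}

\begin{proof}
A fixed set of measure at most $p$ contains at least $m/4$ templates with probability at most $2^mp^{m/4}$. For signed permutation groups, Lemma \ref{le:cover} and a union bound therefore give the claim with $n$ in place of $\Lambda$.

It remains to prove the claim for every $G$ with $\abs G$ in place of $\Lambda$. We use the double sampling argument of Vapnik and Chervonenkis \cite{VC} with a long second sample, as in \cite{KPW}. Combining this type of argument with a small ball estimate is familiar from \cite{KM}.

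Extend the templates to an independent Gaussian sample $a_1,\ldots,a_M$, where $M:=m\lceil1/p\rceil$. Call $\{j\in[M]:a_j\in B_{x,y}\}$ the \emph{trace} of $(x,y)$. Let $\mathcal E'$ be the event that some trace has at most $2m$ elements, at least $m/4$ of which lie in $[m]$. Fix $a_1,\ldots,a_m$ for which $\mathcal E$ holds, together with a set $B_{x,y}$ witnessing this. The expected number of the remaining points in that set is at most $(M-m)p/4\leq m/4$. By Markov's inequality, $\PP(\mathcal E')\geq\PP(\mathcal E)/2$.

After rescaling the pair, each $B_{x,y}$ has the form $\{\abs{h_x-h_y}<1\}$. The trace of such a set is determined by the signs of the $2M\abs G^2$ affine functions
\[
(x,y)\mapsto\ip{a_j,gx-g'y}\pm1,\qquad j\in[M],\quad g,g'\in G,
\]
on $\R^{2n}$. We have $M\leq2m/p$ and $(em/n)^n\leq e^m$. So by \eqref{eq:signs} the number of traces is at most
\[
(2eM\abs G^2/n)^{2n}\leq(4\abs G^2/p)^{2n}e^{2m}.
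\]
Now condition on the sample and permute it uniformly at random, which does not change its law. A given set of at most $2m$ indices has at least $m/4$ of its elements sent into $[m]$ with probability at most $2^m(2m/M)^{m/4}\leq2^m(2p)^{m/4}$. Hence
\[
\PP(\mathcal E)\leq2\PP(\mathcal E')\leq2\,(4\abs G^2/p)^{2n}(2e^2)^m(2p)^{m/4},
\]
which has the required form.
\end{proof}

\section{Proofs of Theorems \ref{th:upper} and \ref{th:lower}}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Assume $m\geq8C_1n$. We begin with the upper level. For $v\in\R^n$ put
\[
F_A(v):=\Bigl(\sum_{j=1}^m\max_{g\in G}\ip{a_j,gv}^2\Bigr)^{1/2}.
\]
For a fixed unit vector $v$, this is a $1$-Lipschitz function of $A$ in the Frobenius norm, with mean at most $w\sqrt m$. By \eqref{eq:conc}, with probability at least $1-5^ne^{-m/2}$ we have $F_A(v)\leq(w+1)\sqrt m$ on a $\frac12$-net of the sphere. Since $F_A$ is a seminorm in $v$, this gives
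\[
F_A(v)\leq2(w+1)\sqrt m\,\|v\|_2\leq4w\sqrt m\,\|v\|_2\qquad(v\in\R^n).
\]
Given $x,y$, move $y$ in its orbit so that $\|x-y\|_2=d_G(x,y)$. Since $\abs{h_x(a)-h_y(a)}\leq\max_g\abs{\ip{a,g(x-y)}}$, we get $\|\Phi_A(x)-\Phi_A(y)\|_2\leq4w\,d_G(x,y)$. Erasing entries only decreases the left side.

For the lower level, apply Lemma \ref{le:strong} with
\[
p:=e^{-8}C_1^{-2}\Lambda^{-8C_1n/m}.
\]
Since $C_1n\leq m/8$,
\[
\PP(\mathcal E)\leq\bigl(\Lambda^{8C_1n/m}C_1^2\,p\bigr)^{m/8}=e^{-m}.
\]
Suppose that $\mathcal E$ fails. If $d_G(x,y)>0$ and $\abs I\geq m/2$, then at least $m/4$ indices $j\in I$ have $a_j\notin B_{x,y}$. Hence
\[
\|\Phi_{A,I}(x)-\Phi_{A,I}(y)\|_2\geq\frac p{16s}\,d_G(x,y).
\]
Lemma \ref{le:shadow} now gives the stated $\theta_-$. The total probability of failure is at most $5^ne^{-m/2}+e^{-m}\leq e^{-cm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
For a function $f$ on $\R^n$ write $\|f\|_A:=(\frac1m\sum_j\abs{f(a_j)}^2)^{1/2}$. Taking $y=0$ in \eqref{eq:bilip} gives
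\begin{equation}\label{eq:beta}
\beta\|v\|_2\geq\|h_v\|_A\geq\frac1m\sum_{j=1}^mh_v(a_j)\qquad(v\in\R^n).
\end{equation}

\emph{Arbitrary templates.} Fix $x$ with $Gx\neq\{x\}$, and let $\mathcal U$ be the set of unit vectors $(x-gx)/\|x-gx\|_2$ with $gx\neq x$. By the minimax theorem,
\[
\rho_x=\max_{\|e\|_2\leq1}\min_{\nu\in\mathcal U}\ip{e,\nu}=\min_{v\in\operatorname{conv}\mathcal U}\|v\|_2 .
\]
The minimizer $v$ lies in a supporting hyperplane of $\operatorname{conv}\mathcal U$. By Carath\'eodory's theorem it is a convex combination $v=\sum_{i=1}^n\lambda_i\nu_i$ with $\nu_i\in\mathcal U$.

With $g_z$ as in the proof of Lemma \ref{le:shadow}, put $\tilde a:=g_z^{-1}a\in V_x$ for $a\in V_z$, breaking ties by a fixed rule. Define
\[
X_i(a):=\ip{\tilde a,\nu_i}\geq0,\qquad Y(a):=\ip{\tilde a,v}=\sum_{i}\lambda_iX_i(a).
\]
For small $t>0$, the point $y=x-t\nu_i$ has $d_G(x,y)=t$. It lies in $\operatorname{conv}(Gx)$, so $h_y\leq h_x$. On the other hand $h_y(a)\geq\ip{\tilde a,y}=h_x(a)-tX_i(a)$. Also $0\leq Y\leq h_v$. Thus
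\begin{equation}\label{eq:XY}
\alpha\leq\|X_i\|_A\quad(i\in[n]),\qquad\beta\rho_x\geq\|Y\|_A .
\end{equation}
Since the $X_i$ are nonnegative,
\[
\beta^2\rho_x^2\geq\|Y\|_A^2\geq\sum_i\lambda_i^2\|X_i\|_A^2\geq\alpha^2/n .
\]
Taking the infimum over $x$ gives $\kappa(A)\geq1/(\rho\sqrt n)$.

\emph{Part (i).} If $a$ is standard Gaussian, then $\tilde a$ has the law $\gamma_n$ conditioned on the convex set $V_x$. So $X_i$ and $Y$ have log-concave densities. Let $\mu:=\E Y>0$, and choose $i$ with $\E X_i\leq\mu$. By \eqref{eq:mom},
\[
\operatorname{Var}Y\leq\mu^2,\qquad\E X_i^2\leq2\mu^2,\qquad\E X_i^4\leq24\mu^4 .
\]
Chebyshev's inequality, applied to the sample means of $Y$ and $X_i^2$, gives $\PP(\|Y\|_A<\mu/2)\leq4/m$ and $\PP(\|X_i\|_A>2\mu)\leq6/m$. By \eqref{eq:XY}, $\PP(\kappa(A)\geq1/(4\rho_x))\geq1-10/m$. Now let $\rho_x$ decrease to $\rho$.

\emph{Part (ii).} We first make a calculation which also serves for (iv). Suppose that $G$ acts on an invariant plane as the group of rotations of order $q\geq3$. Identify the plane with $\mathbb C$ so that a given unit vector $x$ in it becomes $1$. Let $\zeta(a)\in\mathbb C$ be the projection of $a$ to the plane, and let $\phi(a)\in[0,\pi/q]$ be the distance from $\arg\zeta(a)$ to $\frac{2\pi}q\mathbb Z$. Then $h_x=\abs\zeta\cos\phi$. Rotating $x$ through a small angle $t$ changes $\phi$ by at most $t$, and so changes $h_x$ by at most $\abs\zeta\,t(\phi+t)$. Letting $t\to0$, and using \eqref{eq:beta}, we obtain
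\begin{equation}\label{eq:plane}
\alpha\leq\|\zeta\|_A\max_{j\in[m]}\phi(a_j),\qquad\beta\geq\tfrac12\|\zeta\|_A .
\end{equation}

Cyclic shifts act in this way, with $q=n$, on the plane spanned by $(\cos\frac{2\pi i}n)_{i\in[n]}$ and $(\sin\frac{2\pi i}n)_{i\in[n]}$. By Chebyshev's inequality $\|\zeta\|_A\leq2$, and hence $\alpha\leq2\pi/n$, with probability at least $1-1/m$. For $v=(1,0,\ldots,0)$, the variable $h_v(a)$ is the largest coordinate of $a$. It has mean at least $c\sqrt{\log n}$ and variance at most $1$. So \eqref{eq:beta} gives $\beta\geq c\sqrt{\log n}$ with probability at least $1-C/m$.

\emph{Part (iii).} Let $x=(1,2,3,\ldots,n)$ and $y=(2,1,3,\ldots,n)$. Their orbits are the even and the odd rearrangements of $x$, and $d_G(x,y)\geq1$. Let $\Delta(a)$ be the least distance between two coordinates of $a$. The rearrangement of $x$ which is ordered like $a$ has the largest inner product with $a$. Exchanging its entries at the two closest coordinates of $a$ changes its parity and lowers the inner product by $\Delta(a)$. Hence $\abs{h_x-h_y}\leq\Delta$ almost everywhere, and $\alpha\leq\|\Delta\|_A$ almost surely.

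Let $Q$ be the cone of nondecreasing vectors and let $e:=(i-\frac{n+1}2)_{i\in[n]}$. Then $\PP(\Delta>t)=n!\,\gamma_n(Q+te)$ for $t\geq0$, and this is a log-concave function of $t$. For $a\in Q$, the number $2\ip{a,e}$ is the sum of the $\binom n2$ distances between the coordinates of $a$. So the derivative at $t=0$ is
\[
-n!\int_Q\ip{a,e}\,d\gamma_n(a)=-\frac12\binom n2\frac2{\sqrt\pi}.
\]
Log-concavity gives $\PP(\Delta>t)\leq\exp(-\binom n2t/\sqrt\pi)$. Thus $\E\Delta^4\leq Cn^{-8}$, and by Chebyshev's inequality $\alpha\leq Cn^{-2}$ with probability at least $1-C/m$.

Let $v$ have $\lfloor n/2\rfloor$ entries equal to $1$ and the others $0$. It has a repeated entry, so its orbit contains all its rearrangements. Pairing the coordinates of $a$ and taking the larger one from each pair shows that $\E h_v\geq cn$. The variance of $h_v$ is at most $\|v\|_2^2\leq n$. So \eqref{eq:beta} gives $\beta\geq c\sqrt n$ with probability at least $1-C/m$.

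\emph{Part (iv).} Put $k:=n/2$ and $\eta:=q^{-(k-1)/(2m)}$. For a unit vector $x\in\mathbb C^k$ we apply \eqref{eq:plane} in the plane $\mathbb Cx$, writing $\zeta_x(a)=x^*a$ and $\phi_x$ for the functions defined there. Let $E_x$ be the event that $\phi_x(a_j)\leq\eta\pi/q$ for all $j$. It has probability $\eta^m$, and on it $\kappa(A)\geq q/(2\pi\eta)$, which is the bound claimed. We show by the second moment method that some $E_x$ is likely to occur.

For fixed $x$ and a uniformly random unit vector $x'$, the event $1-\abs{x^*x'}^2<1/q$ has probability $q^{-(k-1)}$. A maximal separated set therefore gives a finite set $\mathcal X$ of at least $q^{k-1}$ unit vectors such that
\[
\sigma^2:=1-\abs{x^*x'}^2\geq1/q\qquad\text{for distinct }x,x'\in\mathcal X .
\]
Fix such a pair and put $\lambda:=\abs{x^*x'}$. The law of $a$ is invariant under multiplication by unit scalars, so $\arg\zeta_x$ is uniform and independent of $\zeta_{x'}/\zeta_x$. Up to a fixed unit scalar, this ratio equals $\lambda+\sigma Z$. Here $Z$ is a quotient of two independent complex Gaussians of equal variance, and has density $\pi^{-1}(1+\abs z^2)^{-2}$. The argument of $\lambda+\sigma Z$ thus has density
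\[
f(t)=\frac{\sigma^2}\pi\int_0^\infty\frac{r\,dr}{(1+r^2-2r\lambda\cos t)^2},\qquad\abs t\leq\pi .
\]
This function is nonincreasing in $\abs t$, and
\[
f(0)=\frac{\sigma^2}\pi\int_0^\infty\frac{r\,dr}{(\sigma^2+(r-\lambda)^2)^2}\leq\frac1{2\pi}+\frac1{2\sigma}\leq\sqrt q .
\]
So $f$ has total variation at most $2\sqrt q$ on the circle. Comparing Riemann sums with the integral, the density of $\arg(\zeta_{x'}/\zeta_x)$ modulo $2\pi/q$ is at most $1+4\pi/\sqrt q$ times the uniform density. Consequently
\[
\PP(E_x\cap E_{x'})\leq\eta^{2m}(1+4\pi/\sqrt q)^m\leq e^{4\pi/100}\eta^{2m}.
\]
Let $N$ be the number of $x\in\mathcal X$ for which $E_x$ occurs. Then $\E N\geq q^{(k-1)/2}\geq100$, and
\[
\PP(N>0)\geq\frac{(\E N)^2}{\E N^2}\geq\frac1{1/100+e^{4\pi/100}}>\frac45 .\qedhere
\]
\end{proof}

\section{Discussion and future directions}

By bounding the smallest measurements directly, we have found the worst-case distortion of Gaussian max filter banks, both over groups of a given order and over permutation groups of a given degree. Some questions are left open. For an individual group, Corollary \ref{co:main}(a) leaves a window of width $w^2$. Since both ends occur, an answer up to constants needs a finer invariant than $\rho$ and $w$. It would be particularly useful to have the exact order for point clouds and for graphs. If the templates may be designed, the worst-case distortion lies between $c\abs G$, which is forced by the dihedral groups \cite{MP}, and $C\abs G\sqrt{\log\abs G}$. We do not know whether the logarithm can be removed. Finally, for an infinite compact group the shadows need not be polygons, and a different quantity would have to replace the number of vertices in Lemma \ref{le:small}.

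\end{document}
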